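\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\vvv}{\mathbf{v}}
\newcommand{\www}{\mathbf{w}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\yyy}{\mathbf{y}}
\newcommand{\zzz}{\mathbf{z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SJ}{\mathrm{SJ}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cs}[1]{\CC^{\langle #1\rangle}}
\newcommand{\Cc}[1]{\CC^{[#1]}}
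\newcommand{\ssk}{\smallskip}

\begin{document}

\title[Simplicial scalar extension]{Simplicial scalar extension, Newton
interpolation, and mixed divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{26E30, 41A05, 58A20, 58A32}

\keywords{divided differences, simplicial differential calculus, jet functor,
scalar extension, Weil functor}

\begin{abstract}
We give a short proof of Bertram's {\em scalar extension theorem}: the
simplicial $k$-jet of a $\Cs{k+m}$-map over a topological ring $\K$ is
$\Cs{m}$ over $\K[X]/(X^{k+1})$. The tools are Newton interpolation and one
identity for {\em mixed divided differences}. This identity supplies a step
left unproved in the original argument, and it shows that simplicial and cubic
calculus agree over topological fields. The version with arbitrary nodes is
proved without restriction over fields. Over rings it needs an additional
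hypothesis, as we show by a counterexample.
\end{abstract}

\maketitle

\section*{Introduction}

In the simplicial differential calculus of Bertram \cite{Be13}, a map
$f:V\supset U\to W$ between topological modules over a ring $\K$ is of class
$\Cs{k}$ if its divided differences along polynomial curves, up to order $k$,
extend continuously to all values of the nodes $\sss=(s_0,\ldots,s_k)$. These
differences are the components of a map $\SJ^{(\sss)}f$, which for $\sss=0$ is
the $k$-jet of $f$. The main theorem of that work (\cite{Be13}, Theorem 2.7,
with Lemma 2.8) identifies the functor $\SJ^{(\sss)}$ with scalar extension to
$$
\B:=\K[X]/\bigl((X-s_0)\cdots(X-s_k)\bigr).
$$
It says that {\em $\SJ^{(\sss)}\K=\B$, and that $\SJ^{(\sss)}f$ is $\Cs{m}$ over
$\B$ if $f$ is $\Cs{k+m}$ over $\K$.} The construction of Weil functors in
arbitrary characteristic is based on it (\cite{Be13}, \cite{BS}).

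\ssk
The original proof passes through limited expansions and their converse, a
conjugation by explicit matrices, an application of the functor to the relation
defining differentiability, and a comparison of two bases of idempotents. We
replace these steps by one description: {\em $\SJ^{(\sss)}f$ sends a curve
$\gamma$ to the Newton interpolation polynomial of $f\circ\gamma$.} The chain
rule and the ring structure can be read off from it (Proposition \ref{Ring}).
Moreover, a divided difference over $\B$ is then just an iterated divided
difference over $\K$, in two variables $X$ and $Y$.

\ssk
It remains to see that such iterated differences extend continuously. At the
corresponding place, the proof in \cite{Be13} states without argument that the
extended differences $f^{\langle m\rangle}$ of a $\Cs{k+m}$-map are $\Cs{k}$.
This is proved there only under the stronger, ``cubic'' hypothesis $\Cc{k+m}$
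of \cite{BGN04}. In fact, the case $m=1$ of the assertion implies that the two
hypotheses are equivalent, which is left as a conjecture in the same paper.

Let us look at the first case, $k=m=1$. For a function $g(X,Y)$ and its
restriction $h(X)=g(X,X)$ to the diagonal, the Leibniz rule for divided
differences gives
$$
g[b,c;a,b]=h[a,b,c]-g[a,b,c;a]-g[c;a,b,c].
$$
Thus the mixed difference on the left is a combination of differences along
three lines. Lemma \ref{Identity} is an identity of this kind for all orders.
With it we obtain (Theorem \ref{Main}): {\em the scalar extension theorem holds
for all $\sss$ if $\K$ is a field; over any ring, it holds for the jet functor
$(\sss=0)$, and for all $\sss$ if $U=V$ or if $f$ is $\Cc{k+m}$.} For the last
case, the one that the original argument establishes, Sections 1.2 and 1.3 can
be skipped, apart from the set-up and case (c) of Proposition \ref{Moving}.
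As a by-product, {\em the conjecture is true over fields} (Corollary
\ref{Equivalence}).

\ssk
The statement in \cite{Be13} allows an arbitrary ring, arbitrary nodes and an
arbitrary open set $U$ at the same time. We do not prove it in that generality,
because {\em it is then false} (Proposition \ref{Counter}). The reason can be
seen in the formula above: its right-hand side uses points outside the
rectangle $\{b,c\}\times\{a,b\}$, and over a ring these cannot always be kept
inside $U$.

\ssk
Some comments on earlier work are in order. The device of checking an identity
at non-singular nodes and concluding by density is taken from \cite{Be13}, and
so is Lemma \ref{Cubic}. The matrix $M_\sss$ used there is our evaluation at the
nodes; see also the ``anchor'' of \cite{BH}. The later paper \cite{BS} quotes
the scalar extension theorem from \cite{Be13}, and we know of no other proof.
The link between the Newton basis and the ring $\B$ is classical (Opitz'
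formula), as is the Leibniz rule, a truncated form of which is the second step
of Lemma \ref{Identity}; see \cite{dB}. The lines in the first step form a
Chung--Yao configuration \cite{CY}, and the cancellation at their intersections
is the one familiar from the residue theorem. For equidistant nodes, reductions
of mixed differences to directional ones are well known; see \cite{Ti}, and
Kemperman's identity in \cite{JS}. Finally, Gl\"ockner \cite{Gl} proves that
the cubic class on open subsets of $\K^d$, for a field $\K$, is characterized by
mixed divided differences. Our treatment of moving nodes (Section 1.3) is a
computation of the same type.

\begin{notation}
As in \cite{BS}, $\K$ is a commutative unital topological ring whose unit group
$\K^\times$ is open and dense, with continuous inversion. The ring and all
topological modules are Hausdorff. Domains $U$ are open, as in Definition 1.9
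of \cite{Be13}; the non-open domains mentioned there in passing are not
considered. Polynomials that serve as variables have bounded degree and are
topologized by their coefficients. We often use the following obvious fact:
\begin{enumerate}[label=(D)]
\item
A continuous scalar function of the form $ux+(\text{terms not involving }x)$,
where $x$ is a scalar variable and $u\in\K^\times$, takes invertible values on
an open dense set. Finitely many such functions do so simultaneously.
\end{enumerate}
\end{notation}

\section{Divided differences}

\subsection{Differences along curves}

A tuple $\sss=(s_0,\ldots,s_k)$ of scalars is {\em non-singular} if
$s_i-s_j\in\K^\times$ for $i\neq j$. By (D), such tuples are dense. For
non-singular $\sss$ and a module-valued function $h$, put
$$
h[\sss]:=\sum_{i=0}^k\frac{h(s_i)}{\prod_{j\neq i}(s_i-s_j)},
\qquad\text{and let}\qquad
\omega_j(X):=\prod_{i<j}(X-s_i).
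$$
The {\em order} of $h[\sss]$ is $k$. Directly from the definition,
\begin{align}
h[\zzz,b]-h[\zzz,a]&=(b-a)\,h[\zzz,a,b],\label{Rec}\\
\bigl((X-a)h\bigr)[a,\zzz]&=h[\zzz].\label{Cancel}
\end{align}
Iterating (\ref{Rec}) gives {\em Newton's formula}: the polynomial
$\sum_{j=0}^k h[s_0,\ldots,s_j]\,\omega_j$ takes the value $h(s_i)$ at $s_i$.
It is the only such polynomial of degree at most $k$, since the matrix
$(\omega_j(s_i))$ is triangular with invertible diagonal entries.

\begin{definition}[\cite{Be13}]
A continuous map $f:U\to W$ is {\em of class $\Cs{n}$} if, for all $k\leq n$,
the map
$$
(v_0,\ldots,v_k;\sss)\mapsto(f\circ\gamma)[\sss],
\qquad \gamma:=\sum_{j=0}^k\omega_jv_j\in V[X],
$$
has a continuous extension $f^{\langle k\rangle}$ to the open set where
$\gamma(s_0),\ldots,\gamma(s_k)\in U$.
\end{definition}

The $\omega_j$ are monic, so the Newton coefficients $v_j$ and the ordinary
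coefficients of a polynomial are continuous functions of each other and of
$\sss$. Hence we may equally well take $(\gamma,\sss)$ as variables, with any
bound on $\deg\gamma$. We write $(f\circ\gamma)[\sss]$ for the extension, too.

We call an expression in divided differences {\em regular} at a given value of
its variables if it agrees with a continuous map on a dense subset of some
neighborhood of that value. It then agrees with this map on every open subset
of the neighborhood on which it is defined and continuous. The set of regular
points is open, and the local extensions fit together because $W$ is Hausdorff.

Recall from \cite{BGN04} that a continuous map $f$ is $\Cc{1}$ if
$(f(x+tv)-f(x))/t$ has a continuous extension $f^{[1]}(x,v,t)$ to the set where
$x,\,x+tv\in U$, and that it is $\Cc{n}$ if moreover $f^{[1]}$ is $\Cc{n-1}$.
Thus $\Cc{1}=\Cs{1}$, and $f^{[1]}(x,v,t)=f^{\langle1\rangle}(x,v;0,t)$.

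\begin{lemma}\label{Cubic}
If $f$ is $\Cc{n}$, then $f$ is $\Cs{n}$, and $f^{\langle j\rangle}$ is
$\Cc{n-j}$ for $j\leq n$.
\end{lemma}

\begin{proof}
We use induction on $j$, starting from $f^{\langle0\rangle}(v_0;s_0)=f(v_0)$.
By (\ref{Rec}), the required extension of order $j+1$ is
$$
(f^{\langle j\rangle})^{[1]}\bigl((v_0,\ldots,v_j;s_0,\ldots,s_j),\,
(0,\ldots,0,v_{j+1};0,\ldots,0,1),\,s_{j+1}-s_j\bigr).
$$
Its argument is a continuous affine function of the variables. Composing with
such a function $A$ preserves each class $\Cc{r}$, since
$(h\circ A)^{[1]}(x,v,t)=h^{[1]}(A(x),A(v)-A(0),t)$.
\end{proof}

\subsection{Mixed differences}

For a function $g(X,Y)$ and non-singular tuples $\xxx=(x_0,\ldots,x_k)$ and
$\yyy=(y_0,\ldots,y_m)$, let $g[\xxx;\yyy]$ be the divided difference taken in
both variables. Its {\em order} is $k+m$.

Choose units $\lambda_0,\ldots,\lambda_k$ with invertible differences. By (D),
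they can be found in any neighborhood of $0$. Through each point $(x_i,y_m)$ we
draw a line $X=\ell_i(Y)$, and we let $z_{ij}=z_{ji}$ be the height at which
two of these lines meet:
$$
\ell_i(Y):=x_i+\lambda_i(Y-y_m),\qquad
z_{ij}:=y_m-\frac{x_i-x_j}{\lambda_i-\lambda_j}.
$$
Put $c_i:=\prod_{j\neq i}(\lambda_i-\lambda_j)^{-1}$ and
$\www_i^a:=(y_a,\ldots,y_m,(z_{ij})_{j\neq i})$. By (D), the tuples $\xxx$ and
$\www_0^0,\ldots,\www_k^0$ are non-singular for $(\xxx,\yyy)$ in an open dense
set: indeed, $z_{ij}-y_a$ and $z_{ij}-z_{il}$ contain $x_j$ with an invertible
coefficient.

\begin{lemma}\label{Identity}
On this open dense set, with $g_i(Y):=g(\ell_i(Y),Y)$,
\begin{equation}\label{Key}
g[\xxx;\yyy]=\sum_{i=0}^kc_i\Bigl(g_i[\www_i^0]
-\sum_{a=0}^{m-1}\lambda_i^{k+m-a}\,g[\ell_i(\www_i^a);y_0,\ldots,y_a]\Bigr).
\end{equation}
Here $g$ need only be defined at the points $(\ell_i(w),w')$ with $w,w'$ in
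$\www_i^0$.
\end{lemma}

\begin{proof}
Let $G_i^a(Y):=g[\ell_i(Y);y_0,\ldots,y_{a-1},Y]$, so that $G_i^0=g_i$. We
claim first that
\begin{equation}\label{Lines}
g[\xxx;\yyy]=\sum_{i=0}^kc_i\,G_i^m[\www_i^m].
\end{equation}
Expand the right-hand side, using
$(\lambda_i-\lambda_j)(Y-z_{ij})=(\ell_i-\ell_j)(Y)$. The value
$G_i^m(y_m)=g[x_i;\yyy]$ has the coefficient $\prod_{j\neq i}(x_i-x_j)^{-1}$,
and these terms add up to $g[\xxx;\yyy]$. The value $G_i^m(z_{ij})$ has the
coefficient
$$
\Bigl((x_j-x_i)\prod_{l\neq i,j}(\ell_i-\ell_l)(z_{ij})\Bigr)^{-1}.
$$
Since $\ell_i(z_{ij})=\ell_j(z_{ij})$, exchanging $i$ and $j$ leaves the value
unchanged and reverses the sign of the coefficient. So these terms cancel in
pairs, which proves (\ref{Lines}).

Next, for $a<m$, the function $G_i^a(Y)-g[\ell_i(Y);y_0,\ldots,y_a]$ vanishes
at $y_a$, and by (\ref{Rec}) it equals $(Y-y_a)G_i^{a+1}(Y)$ at the other nodes
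of $\www_i^a$. Take its divided difference at $\www_i^a$, which has order
$k+m-a$. By (\ref{Cancel}) we get
$$
G_i^a[\www_i^a]-\lambda_i^{k+m-a}\,g[\ell_i(\www_i^a);y_0,\ldots,y_a]
=G_i^{a+1}[\www_i^{a+1}].
$$
Sum over $a=0,\ldots,m-1$ and insert the result into (\ref{Lines}).
\end{proof}

\begin{lemma}\label{Mixed}
Let $f$ be $\Cs{n}$ and $k+m\leq n$. Then $(f\circ p)[\xxx;\yyy]$, as a
function of $p\in V[X,Y]$, $\xxx$ and $\yyy$, is regular at every point
$(p^\circ,\xxx^\circ,\yyy^\circ)$ such that $\xxx^\circ=(\xi,\ldots,\xi)$ and
$p^\circ(\xi,y_a^\circ)\in U$ for all $a$. If $U=V$, it is regular everywhere.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $k\leq n-m$ at once. For $m=0$, apply the
definition of $\Cs{n}$ to the curve $p(X,y_0)$. For $m>0$, apply (\ref{Key}) to
$g=f\circ p$. Every term on the right has order $k+m$. The terms
$g_i[\www_i^0]$ are differences of $f$ along the polynomial curves
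$p(\ell_i(Y),Y)$, and the others have fewer nodes in the second variable. All
curves and nodes depend continuously on $(p,\xxx,\yyy)$. If $U=V$, this
finishes the proof.

For general $U$ we have to choose the $\lambda_i$ small. By induction, and
because regularity is an open condition, $\xi$ has a neighborhood $N$ such
that the differences $(f\circ p)[\xxx';y_0,\ldots,y_a]$ of order $k+m$ with
$a<m$ are regular at $(p^\circ,\xxx',\yyy^\circ)$ whenever all entries of
$\xxx'$ lie in $N$. We may also assume that $p^\circ(N\times\{y_a^\circ\})
\subset U$ for all $a\leq m$. Fix the $\lambda_i$ so that
$\xi+\lambda_i(y_a^\circ-y_m^\circ)\in N$ for all $i$ and $a$. At the given
point we have $z_{ij}=y_m^\circ$, so all entries of $\ell_i(\www_i^0)$ lie in
$N$. Hence, near that point, (\ref{Key}) evaluates $f$ only on $U$, and each
term on its right-hand side extends continuously.
\end{proof}

\subsection{Moving nodes}

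Now let the nodes in the second variable depend on the first. For
$p\in V[X,Y]$ and $\ttt=(t_0,\ldots,t_m)\in\K[X]^{m+1}$ (the bound on the
degrees being at least $1$), define
\begin{equation}\label{Phi}
\Phi(x):=\bigl(f\circ p(x,\cdot)\bigr)[t_0(x),\ldots,t_m(x)].
\end{equation}
If $f$ is $\Cs{m}$, this is continuous in $(p,\ttt,x)$ on the set where all
$p(x,t_a(x))$ lie in $U$.

\begin{proposition}\label{Moving}
Let $f:U\to W$ be $\Cs{k+m}$. Then $\Phi[s_0,\ldots,s_k]$, as a function of
$(p,\ttt,\sss)$, is regular at every point where all $p(s_i,t_a(s_i))$ lie in
$U$ and one of the following conditions holds:
\begin{enumerate}[label=\emph{(\alph*)}]
\item each difference $s_i-s_j$ is zero or invertible;
\item $U=V$;
\item $f$ is $\Cc{k+m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (c), $f^{\langle m\rangle}$ is $\Cs{k}$, by two applications of Lemma
\ref{Cubic}. The claim follows, because $\Phi$ is the composite of
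$f^{\langle m\rangle}$ with a polynomial curve depending continuously on
$(p,\ttt)$.

For (a) and (b), let $g=f\circ p$. We work on the set where both $\sss$ and the
family of all $t_a(s_i)$ are non-singular. This set is open and dense by (D):
for $a\neq b$, the constant coefficient of $t_a$ enters $t_a(s_i)-t_b(s_j)$
with factor $1$; and $t_a(s_i)-t_a(s_j)=(s_i-s_j)\,t_a[s_i,s_j]$, where the
linear coefficient of $t_a$ enters the last factor in the same way.

On this set, $\Phi[s_0,\ldots,s_j]$ is a fixed finite sum of terms
\begin{equation}\label{Terms}
c\cdot g[\xxx;\yyy]\qquad\text{of order at most }j+m,
\end{equation}
where $\xxx$ is taken from the $s_i$ and $\yyy$ from the $t_a(s_i)$, with
$i\leq j$, and $c$ is a polynomial in these $s_i$ and the coefficients of
$\ttt$. For $j=0$ this is (\ref{Phi}). To pass from $j$ to $j+1$ by
(\ref{Rec}), we must replace $s_j$ by $s_{j+1}$, subtract, and divide by
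$s_{j+1}-s_j$. Make the replacement in one place at a time. A replacement in
$c$ yields a new polynomial factor. One in $\xxx$ adds the node $s_{j+1}$. One
in an entry $t_a(s_j)$ of $\yyy$ adds the node $t_a(s_{j+1})$ and the polynomial
factor $t_a[s_j,s_{j+1}]$. In each case the order grows by at most one.

Lemma \ref{Mixed} applies to all terms (\ref{Terms}) if $U=V$, or if
$s_0=\ldots=s_k$ at the given point. In the remaining instances of (a), some
$s_i-s_j$ is invertible at the given point, hence near it. Then (\ref{Rec})
expresses $\Phi[\sss]$ by two differences with fewer nodes, and we conclude by
induction on $k$.
\end{proof}

\section{Jets as scalar extensions}

\subsection{The ring and the chain rule}

For $\sss\in\K^{k+1}$, let
$$
\B:=\K[X]/(\omega_{k+1}),\qquad V_\B:=V[X]/\omega_{k+1}V[X].
$$
We identify $V_\B$ with $V^{k+1}$ by means of the Newton basis
$\omega_0,\ldots,\omega_k$. In these coordinates, the product of $\B$ and its
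action on $V_\B$ are continuous, jointly with $\sss$. Multiplication by
$\beta\in\B$ has a triangular matrix with diagonal entries $\beta(s_i)$. Hence
$\beta$ is invertible if and only if all $\beta(s_i)$ are, and then
$\beta^{-1}$ is continuous in $(\beta,\sss)$ by Cramer's rule. By (D), $\B$ is
again an admissible base ring.

Let $U_\B:=\{\gamma\in V_\B\mid\gamma(s_0),\ldots,\gamma(s_k)\in U\}$. For $f$
of class $\Cs{k}$, the map $\SJ^{(\sss)}f=(f^{\langle0\rangle},\ldots,
f^{\langle k\rangle})$ of \cite{Be13} now reads
$$
f_\B:U_\B\to W_\B,\qquad
\gamma\mapsto\sum_{j=0}^k(f\circ\gamma)[s_0,\ldots,s_j]\,\omega_j .
$$
It is continuous in $(\gamma,\sss)$. By Newton's formula and density,
\begin{equation}\label{Eval}
(f_\B\gamma)(s_i)=f(\gamma(s_i))\qquad(i=0,\ldots,k).
\end{equation}
Conversely, suppose that some $W_\B$-valued map is continuous in
$(\gamma,\sss)$ and has these values at the nodes. For non-singular $\sss$, its
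Newton coefficients are the divided differences of $f\circ\gamma$. So $f$ is
$\Cs{k}$, and the map is $f_\B$.

\begin{proposition}\label{Ring}
Composites of $\Cs{k}$-maps are $\Cs{k}$, with $(g\circ f)_\B=g_\B\circ f_\B$
and $\mathrm{id}_\B=\mathrm{id}$. The functor $\SJ^{(\sss)}$ takes the sum and
product of $\K$ to those of $\B$, and the module operations of $V$ to those of
$V_\B$. In particular, $\SJ^{(\sss)}\K=\B$ as a ring.
\end{proposition}

\begin{proof}
The maps $g_\B\circ f_\B$, the identity, and the sum and product of residue
classes are continuous, jointly with $\sss$, and have the required values at
the nodes.
\end{proof}

\subsection{The scalar extension theorem}

\begin{theorem}\label{Main}
Let $f:U\to W$ be $\Cs{k+m}$ over $\K$, and let $\sss\in\K^{k+1}$. Assume one of
the conditions \emph{(a)}, \emph{(b)}, \emph{(c)} of Proposition \ref{Moving}.
Then $\SJ^{(\sss)}f=f_\B$ is $\Cs{m}$ over $\B$. In particular, no assumption
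is needed if $\K$ is a field, or if $\sss=0$, where $\B=\K[X]/(X^{k+1})$.
\end{theorem}

\begin{proof}
Since the hypotheses persist when $m$ is lowered, it suffices to extend the
divided differences of order $m$. A polynomial curve $\Gamma\in V_\B[Y]$ and
nodes in $\B$ are represented by $p\in V[X,Y]$ and $t_0,\ldots,t_m\in\K[X]$, of
degree at most $k$ in $X$. The condition $\Gamma(t_a)\in U_\B$ means that
$p(s_i,t_a(s_i))\in U$ for all $i$.

Let $\sss$ vary as well. The difference $(f_\B\circ\Gamma)[\ttt]$ is defined
and continuous in $(p,\ttt,\sss)$ on the open set where, in addition, all
$t_a(s_i)-t_b(s_i)$ with $a\neq b$ are invertible. Evaluation at $s_i$ is a
ring homomorphism $\B\to\K$, so by (\ref{Eval}) this difference takes the value
$\Phi(s_i)$ at $s_i$. For non-singular $\sss$, Newton's formula therefore gives
$$
(f_\B\circ\Gamma)[t_0,\ldots,t_m]=\sum_{j=0}^k\Phi[s_0,\ldots,s_j]\,\omega_j .
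$$
By Proposition \ref{Moving}, the right-hand side extends continuously near
every point with the given value of $\sss$ and with all $\Gamma(t_a)\in U_\B$.
By density, the extension agrees with the left-hand side wherever that is
defined. Restricting it to the given $\sss$ proves the theorem.
\end{proof}

\subsection{A counterexample over a ring}

This section is not needed for any of the positive results.

\begin{proposition}\label{Counter}
There exist a ring $\K$, a map $f:\K^2\supset U\to W$ of class $\Cs{n}$ for all
$n$, and $\sigma\in\K$, such that $\SJ^{(0,\sigma)}f$ is not $\Cs{1}$ over
$\B$. In particular, $f$ is not $\Cc{2}$.
\end{proposition}

\begin{proof}
{\em The ring.} Let $\sigma,\tau>1$ be algebraically independent real numbers,
and let $\K\subset\R$ be the localization of $\Q[\sigma,\tau]$ at
$(\sigma,\tau)$. It is a factorial local ring, with maximal ideal $\mm$. Write
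$a\equiv a_0+a_\sigma\sigma+a_\tau\tau \pmod{\mm^2}$ with rational
coefficients, and topologize $\K$ by the embedding
$a\mapsto(a,a_0,a_\sigma,a_\tau)\in\R^4$. The ring operations and inversion are
continuous, and $\K^\times=\{a_0\neq0\}$ is open and dense.

\ssk
{\em The module.} The sets
$$
\Sigma:=\{a\in\mm:|a_\sigma|>|a_\tau|\},\qquad
\Theta:=\{a\in\mm:|a_\tau|>|a_\sigma|\}
$$
consist of primes, and no element of one is associated to an element of the
other. Let $W:=\K[\Sigma^{-1}]+\K[\Theta^{-1}]$, with the topology induced from
$\R$. Then $1/(\sigma\tau)\notin W$. Otherwise we could write
$1/(\sigma\tau)=a/(\sigma P)+b/(\tau Q)$, where $P$ and $Q$ are products of
elements of $\Sigma$ and $\Theta$, respectively. From
$PQ=a\tau Q+b\sigma P$ we would get $P\mid a$ and $Q\mid b$, and hence
$1\in\mm$.

\ssk
{\em The map.} Let $N\subset\K^2$ be the set where all eight real coordinates
have absolute value less than $1/4$. Let $U$ be the disjoint union of $N$ and
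its translates by $(\sigma,0)$, $(0,\tau)$ and $(\sigma,\tau)$. Put $f=1$ on $N$
and $f=0$ on the rest of $U$.

Consider a curve $\gamma$ and nodes with all $\gamma(s_i)\in U$. Call
$d=s_j-s_i$ a {\em jump} if $\gamma(s_i)\in N$ and $\gamma(s_j)\notin N$. If
there is no jump, $(f\circ\gamma)[\sss]$ is constant nearby, equal to $0$ or
$1$. A jump is a non-zero real number, so we can divide by it in (\ref{Rec}).
By induction, the divided differences have continuous {\em real-valued}
extensions, and their values lie in the ring generated by $\K$ and the inverses
of the jumps.

We show that these values lie in $W$. If some $s_j-s_i$ is a unit of $\K$, this
follows from (\ref{Rec}) by induction on the order. Otherwise all nodes are
congruent modulo $\mm$. Then
$\gamma(s_j)-\gamma(s_i)\equiv(s_j-s_i)\,w$ modulo $\mm^2$, where $w\in\Q^2$ is
the reduction of $\gamma'(s_0)$. Thus, for a jump $d$, each entry of
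$$
\begin{pmatrix}w_1d_\sigma&w_1d_\tau\\ w_2d_\sigma&w_2d_\tau\end{pmatrix}
$$
differs by less than $1/2$ from the corresponding entry of
$\mathrm{diag}(1,0)$, $\mathrm{diag}(0,1)$ or $\mathrm{diag}(1,1)$. The third
case is impossible, as the determinant is zero. In the first case,
$d\in\Sigma$ and $|w_1|>|w_2|$; in the second, $d\in\Theta$ and $|w_2|>|w_1|$.
Since $w$ is the same for all jumps, they all lie in $\Sigma$ or all in
$\Theta$, and the value lies in $W$. So $f$ is $\Cs{n}$ for all $n$.

\ssk
{\em The conclusion.} For $\sss=(0,\sigma)$, the elements $\gamma=(X,0)$ and
$\gamma+\tau(0,1)$ belong to $U_\B$. By (\ref{Eval}), $f_\B$ maps them to
$1-X/\sigma$ and to $0$. If $f_\B$ were $\Cs{1}$, then by density the
difference of these values would be $\tau\,(f_\B)^{[1]}(\gamma,(0,1),\tau)$.
This would give $1/(\sigma\tau)\in W$, a contradiction. The last assertion now
follows from case (c) of Theorem \ref{Main}.
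\end{proof}

\section{Weil functors, and comparison of the two calculi}

A manifold with atlas, modelled on $V$, is given by open sets $V_{ij}\subset V$
and transition maps $\phi_{ij}:V_{ji}\to V_{ij}$ satisfying the cocycle
relations (\cite{Be13}, Section 3.1).

\begin{corollary}
Let $M$ be a $\Cs{k+m}$-manifold with atlas over $\K$, and let each $s_i-s_j$ be
zero or invertible. Then the maps $(\phi_{ij})_\B$ define a $\Cs{m}$-manifold
$\SJ^{(\sss)}M$ over $\B$, functorially in $M$. For $\sss=0$, it is a locally
trivial bundle over $M$ with fiber $V^k$.
\end{corollary}

\begin{proof}
By (\ref{Eval}), passing from $U$ to $U_\B$ respects intersections and inverse
images. The cocycle relations and functoriality then follow from Proposition
\ref{Ring}, and differentiability from Theorem \ref{Main}. For $\sss=0$ we have
$U_\B=U\times V^k$, and the first component of $(\phi_{ij})_\B$ is $\phi_{ij}$.
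\end{proof}

\begin{corollary}\label{Equivalence}
If $\K$ is a field, or if $U=V$, then $f:U\to W$ is $\Cs{n}$ if and only if it
is $\Cc{n}$.
\end{corollary}

\begin{proof}
One implication is Lemma \ref{Cubic}. Conversely, let $f$ be $\Cs{n}$ with
$n\geq1$. Along a polynomial curve $(x(X),v(X),t(X))$, the map $f^{[1]}$ is the
function $\Phi$ belonging to $p=x(X)+Yv(X)$ and $\ttt=(0,t)$. By Proposition
\ref{Moving}, $f^{[1]}$ is $\Cs{n-1}$. If $U=V$, its domain is again a whole
module. In both cases, $f^{[1]}$ is $\Cc{n-1}$ by induction.
\end{proof}

We close with two remarks.

\ssk
1. The failure in Proposition \ref{Counter} occurs only away from the diagonal.
For arbitrary $\K$, $U$ and $\sss$, and $f$ of class $\Cs{k+m}$, the difference
$(f_\B\circ\Gamma)[\ttt]$ is regular at all points with $t_0=\ldots=t_m$ and
$\Gamma(t_0)\in U_\B$. Indeed, after a translation of $Y$ we may assume that
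$\ttt=0$ at the given point. Then all entries of $\yyy$ in (\ref{Terms}) vanish
there, and Lemma \ref{Mixed} applies with $X$ and $Y$ exchanged. Thus the
simplicial differentials of $f_\B$ over $\B$, up to order $m$, always exist and
are continuous.

\ssk
2. The counterexample uses the incompleteness of $W$ in an essential way. We do
not know whether conditions (a)--(c) can be dropped for complete modules over a
complete ring.

\end{document}
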